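\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the survival of subcritical branching processes with local competition in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population on $\ZZ^d$ whose members reproduce in a common iid random environment, disperse over a bounded range and compete for a bounded number of places at each site. Without competition, the survival probability of a subcritical population has several asymptotic forms, depending on the law of the environment. We prove that competition leaves only one. In every dimension, for every capacity and with no tail assumption, the survival probability is $hr^n(1+O(\theta^n))$ with $r,\theta<1$. Subcriticality is necessary and sufficient for a Yaglom limit modulo translations, and this limit is the only quasi-stationary distribution. We also describe the conditioned environment and show how the classical regimes reappear when the capacity is large. The survival and Yaglom theorems cover oriented percolation with random layers and the contact process with temporal disorder. The main step is to prove that higher moments of the quenched mean population decay at strictly faster exponential rates.
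\end{abstract}

\section{Introduction}

A branching process in random environment (BPRE) \cite{SW} is built from a sequence $\mathcal{E}=(\e_1,\e_2,\ldots)$ of independent copies of a random probability measure $\e$ on $\mathbb{N}_0$. Given $\mathcal{E}$, the $Z_{n-1}$ individuals of generation $n-1$ reproduce independently with law $\e_n$. Take $Z_0=1$ and put
\[
X_n=\log\sum_k k\,\e_n(\{k\}),\qquad S_n=X_1+\cdots+X_n,\qquad \varphi(t)=\EE[e^{tX}],
\]
where $X=X_1$. The process is subcritical if $\EE[X]<0$. One then asks how fast the survival probability decays, what the surviving population looks like, and which environments let it survive.

The answers depend on the point $\rho$ where $\varphi$ is smallest on $[0,1]$. Under suitable moment and non-lattice conditions, $\PP(Z_n>0)$ is asymptotically a constant multiple of
\[
\begin{array}{lll}
\varphi(1)^n & \text{if }\varphi'(1)<0 & \text{(strongly subcritical case)},\\
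n^{-1/2}\varphi(1)^n & \text{if }\varphi'(1)=0 & \text{(intermediately subcritical case)},\\
n^{-3/2}\varphi(\rho)^n & \text{if }0<\rho<1,\ \varphi'(\rho)=0 & \text{(weakly subcritical case)};
\end{array}
\]
see Geiger, Kersting and Vatutin \cite{GKV}, and \cite{ABKV,BGK} for more results and history. Heavy tails add further cases. Vatutin and Zheng \cite{VZ} found polynomial decay when $X$ has a regularly varying tail. Bansaye and Vatutin \cite{BV}, whose paper is our starting point, took $X$ with density $l_0(x)x^{-\beta-1}e^{-\rho x}$ at infinity, where $l_0$ varies slowly, $\beta>2$, $0<\rho<1$ and $\varphi'(\rho)<0$. Under conditions on the offspring laws they obtained
\begin{equation}\label{BVas}
\PP(Z_n>0)\sim C\,l_0(n)\,n^{-\beta-1}\varphi(\rho)^n
\end{equation}
and a Yaglom limit, and showed that survival is due to one early generation with $X_j$ of order $n$. In their case, as in the weakly subcritical one, the conditioned environment is so favourable that survival in it is not unlikely.

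This theory assumes that individuals do not interact. We ask what remains of it when they live on a lattice and compete for room. Without space, strong competition makes the population come down from infinity, see \cite{LP}. On an infinite lattice it does not, and a long favourable period can produce an arbitrarily large population. It is then not clear whether survival should rely on such a period.

In a constant environment the lattice problem is well understood. Yaglom limits modulo translations were proved by Ferrari, Kesten and Mart\'{\i}nez \cite{FKM} for a class of automata including oriented percolation, and by Sturm and Swart \cite{SS} and Andjel, Ezanno, Groisman and Rolla \cite{AEGR} for the contact process. Arrejor\'{\i}a, Groisman and Rolla \cite{AGR} showed that the latter has only one quasi-stationary distribution. In an environment that is random in time, Kesten, Sidoravicius and Vares \cite{KSV} proved a survival theorem for oriented percolation. The physics literature treats such temporal disorder by simulation and heuristic renormalization \cite{J,VBLM,VH,BVH}. We know of no earlier exact subcritical asymptotics or Yaglom theorem for these models in random environment.

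\section{Main results}

Fix integers $d,K,R\ge1$ and let $|\cdot|$ be the maximum norm on $\ZZ^d$. Let $\X$ be the set of finitely supported maps $\eta:\ZZ^d\to\{0,\ldots,K\}$. Write $N(\eta)=\sum_x\eta(x)$, and $\diam\eta$ for the diameter of the support. A single individual at $x$ is denoted by $\delta_x$, and $\delta=\delta_0$. Let $\Xb$ be the countable set of nonzero configurations modulo translations, and $\langle\eta\rangle$ the class of $\eta$.

The environment $\mathcal{E}=(\e_1,\e_2,\ldots)$ is now an iid sequence in an arbitrary measurable space. Independently of it, take iid uniform marks $U_{n,x}$ and set
\[
\eta_n(x)=\Phi\Big(\e_n;\big(\eta_{n-1}(x+y),U_{n,x+y}\big)_{|y|\le R}\Big).
\]
Here $\Phi$ is measurable, takes values in $\{0,\ldots,K\}$, and vanishes when all the $\eta_{n-1}(x+y)$ do. We write $\PP_\eta$ for the joint law of the environment and the process started from $\eta$, and $P_e(\eta,\cdot)$ for the law of $\eta_1$ when $\e_1=e$.

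\medskip
\textbf{Hypothesis A.} For every $e$ and all $\eta,\eta',\eta''\in\X$ with $\eta\le\eta'+\eta''$, there are random configurations $\zeta\le\zeta'+\zeta''$ with respective laws $P_e(\eta,\cdot)$, $P_e(\eta',\cdot)$ and $P_e(\eta'',\cdot)$.
\medskip

Thus a larger population has more descendants, and two populations have no more descendants together than apart. The second hypothesis is a nondegeneracy condition.

\medskip
\textbf{Hypothesis B.} Almost surely $P_{\e_1}(\delta,\{0\})<1$. Moreover, there is $o\in\Xb$ such that $\PP_\eta(\langle\eta_1\rangle=o)>0$ for all $\eta\ne0$.
\medskip

Define the quenched mean and its Lyapunov exponent by
\[
\mu_n=\EE_\delta[N(\eta_n)\,|\,\mathcal{E}],\qquad
\chi=\inf_{n\ge1}\frac1n\EE[\log\mu_n]\in[-\infty,0].
\]
For a BPRE the same formulas give $e^{S_n}$ and $\EE[X]$. So we call the process \emph{subcritical} if $\chi<0$. The environment may still be highly supercritical most of the time.

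\begin{theorem}\label{T1}
Assume Hypotheses A and B and $\chi<0$. Then $r=\lim_n(\EE[\mu_n])^{1/n}$ lies in $(0,1)$, and there are $\theta\in(0,1)$ and a positive translation invariant function $h\le N$ such that, for every $\eta\neq0$,
\[
\PP_\eta(\eta_n\ne0)=h(\eta)\,r^n\big(1+O(\theta^n)\big).
\]
\end{theorem}

So every subcritical population with local competition behaves like a strongly subcritical one. There is no polynomial factor, and the survival probability has the same rate as the mean. No choice of the dimension, range, capacity or tails brings back another regime.

Let us outline the proof. The mean population decays like $\EE[\mu_n]$. Two distant individuals share the environment, so they both leave descendants with probability about $\EE[\mu_n^2]$. Everything depends on showing that the second quantity is exponentially smaller than the first. In a constant environment this is obvious. In a random one, both might come from environments with $\mu_n\approx1$, as do the moments of the quenched survival probability of a weakly subcritical BPRE.

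To exclude this we look at bad blocks of the environment, in which the mean is about $e^{-D}$. Growth on $\ZZ^d$ is at most polynomial, so $\mu_n\approx1$ forces these blocks to have frequency below about $e^{-D/d}$. But they are then so rare that inserting more of them gains more entropy than it costs. The argument is in the spirit of the rare stretch method of Giacomin and Toninelli \cite{GT}. The same balance between exponential losses and polynomial growth drives the heuristic renormalization in \cite{VH,BVH}.

A probability $\nu$ on $\Xb$ is \emph{quasi-stationary} if $\PP_\nu(\langle\eta_1\rangle\in\cdot\,|\,\eta_1\ne0)=\nu$. The next theorem shows that $\chi<0$ is the exact condition for a Yaglom limit.

\begin{theorem}\label{T2}
Under Hypotheses A and B the following are equivalent:
\begin{itemize}
\item[(i)] $\chi<0$;
\item[(ii)] for some $\eta\ne0$, the laws $\PP_\eta(\langle\eta_n\rangle\in\cdot\,|\,\eta_n\neq0)$ converge to a probability on $\Xb$;
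\item[(iii)] a quasi-stationary distribution exists.
\end{itemize}
In this case the quasi-stationary distribution $\nu$ is unique, and the diameter has an exponential moment under $\nu$. For every $\eta\neq0$ the laws in (ii) converge to $\nu$ exponentially fast in total variation, and so do all moments of $N$.
\end{theorem}

We turn to the way the population survives. Put $h(0)=0$ and $\mathcal{F}_k=\sigma(\e_j,\eta_j:j\le k)$. We shall see that $h(\eta_k)/(r^kh(\eta))$ is a $\PP_\eta$-martingale. Let $\PP^*_\eta$ have this density on $\mathcal{F}_k$.

\begin{theorem}\label{T3}
Under the conditions of Theorem \ref{T1}, fix $\eta\ne0$ and put $\PP^{(n)}=\PP_\eta(\cdot\,|\,\eta_n\ne0)$. There are $c,C>0$ such that, for all $1\le k\le n$,
\begin{itemize}
\item[(i)] $|\PP^{(n)}(A)-\PP^*_\eta(A)|\le C\theta^{n-k}$ for $A\in\mathcal{F}_k$;
\item[(ii)] $\PP^{(n)}(\e_k\in B)\le C\,\PP(\e_1\in B)$ for all measurable $B$;
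\item[(iii)] $\PP^{(n)}(\diam\eta_k>t)\le Ce^{-ct}$ for $t\ge0$;
\item[(iv)] $\PP^{(n)}(\mu_n>e^{-cn})\le Ce^{-cn}$.
\end{itemize}
\end{theorem}

By (ii), the exceptional generation of \cite{BV} disappears. By (iii), so does the large excursion of a weakly subcritical BPRE. By (iv), survival stays exponentially unlikely in the conditioned environment.

The method also works in continuous time.

\begin{corollary}\label{CP}
Consider the nearest neighbour contact process on $\ZZ^d$ with birth rate $b_n\in[0,b^*]$ per neighbour and death rate $b_n'\in(0,\infty)$ during $(n-1,n]$, where the pairs $\e_n=(b_n,b_n')$ are iid and $b^*<\infty$. Theorems \ref{T1}--\ref{T3} hold for this process at integer times, with uniqueness understood among quasi-stationary distributions of finite mean size.
\end{corollary}

Finally, the classical regimes do leave a trace in the value of $r$. In the \emph{ceiling model}, individuals reproduce as in a BPRE, children make independent steps with a fixed law on $\{|y|\le R\}$, and a site that receives $j$ children keeps $\min(j,K)$. Let $r_K$ be its rate. Given $\rho\in(0,1]$ with $\varphi(\rho)<1$, let $\mathbf{P}$ be the law of the environment with density $e^{\rho S_n}/\varphi(\rho)^n$ on the first $n$ generations.

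\begin{theorem}\label{T4}
In the ceiling model, assume that $X$ is finite and $\sum_kk(k-1)\e(\{k\})\le C_0e^{2X}$ almost surely, for a constant $C_0$. Then
\[
\log\frac{\varphi(\rho)}{r_K}\sim\Gamma(\log K),\qquad K\to\infty,
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\rho=1$, $\mathbf{E}[X]=0$, $\mathbf{E}[X^2]=\sigma^2<\infty$, and $\Gamma(H)=\pi^2\sigma^2/(8H^2)$;
\item[(b)] $\rho<1$, $\mathbf{E}[X]=0$, $\mathbf{E}[X^2]=\sigma^2<\infty$, and $\Gamma(H)=\pi^2\sigma^2/(2H^2)$;
\item[(c)] $\rho<1$, $\mathbf{E}[X]=-a<0$, $\mathbf{P}(X>x)$ varies regularly with index $-\beta<-2$, and $\Gamma(H)=a(\beta-1)H^{-1}\log H$.
\end{itemize}
\end{theorem}

These are the intermediate case, the weak case and the case of (\ref{BVas}). In each, the polynomial factor is replaced by a shift of the exponential rate that vanishes only logarithmically in $K$. The shifts in (a) and (b) are of the kind found by Brunet and Derrida \cite{BD} for fronts with a cutoff.

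We make no claim about survival or extinction when $\chi=0$, and we do not treat non-monotone competition.

\section{Examples}

\emph{Example 1.} Take any BPRE with $\e(\{0\})<1$ almost surely and $\PP(\e(\{0\})>0)>0$. Disperse the children as in the ceiling model, and let a site that receives $j$ of them keep $\phi(j)$. Here $\phi:\mathbb{N}_0\to\{0,\ldots,K\}$ is nondecreasing and subadditive, with $\phi(0)=0$ and $\phi(1)=1$.

If $\eta\le\eta'+\eta''$, match the individuals of $\eta$ with distinct individuals of $\eta'$ and $\eta''$ at the same sites, and give matched individuals the same families. This proves Hypothesis A. For Hypothesis B, choose $j\ge1$ with $\PP(\e(\{0\})\e(\{j\})>0)>0$. With positive probability one individual has $j$ children, all making the same step, and the others have none. So $o=\langle\phi(j)\delta\rangle$ will do.

Since $\mu_1\le e^{X}$, the process is subcritical whenever the BPRE is. This includes the environments of \cite{GKV,VZ,BV}.

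\medskip
\emph{Example 2.} Consider oriented site or bond percolation on $\ZZ^d\times\mathbb{N}_0$ with any finite nonempty set of steps. Let layer $n$ have parameter $\e_n\in(0,1]$, with $\PP(\e_1<1)>0$. The set reached from a union is the union of the sets reached. So both hypotheses hold, with $K=1$ and $o=\langle\delta\rangle$.

\medskip
\emph{Example 3.} Replace the lattice in Example 2 by a regular rooted tree. Each site still holds at most one individual, but the population size is now a BPRE with binomial offspring, and it can be weakly subcritical. So bounded occupancy alone does not imply Theorem \ref{T1}.

\section{Preliminaries}

Hypotheses A and B are assumed from now on. Constants $c,C$ may change from line to line.

\subsection{The quenched mean}

A \emph{word} is a finite sequence $w=(e_1,\ldots,e_n)$ of values of the environment. Put $P_w=P_{e_1}\cdots P_{e_n}$, and let $P_w^\eta$ and $E_w^\eta$ refer to the process run from $\eta$ in the environment $w$. Set
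\[
\tau_w(z)=E_w^\delta[\eta_n(z)],\quad \mu(w)=\sum_z\tau_w(z),\quad M_n=\EE[\mu_n],\quad q_n=\PP_\delta(\eta_n\ne0).
\]
The value $\eta_n(x)$ depends only on $w$ and on the initial state and marks within distance $Rn$ of $x$. Hence, under $P_w^\eta$,
\begin{equation}\label{ind}
\begin{array}{c}
\text{the restrictions of $\eta_n$ to sets at mutual}\\
\text{distances greater than $2Rn$ are independent.}
\end{array}
\end{equation}

Let $\mathcal{C}$ be the class of $f:\X\to[0,\infty)$ such that $f(0)=0$ and $f(\eta)\le f(\eta')+f(\eta'')$ whenever $\eta\le\eta'+\eta''$. Such functions are nondecreasing and satisfy $f(\eta)\le\sum_x\eta(x)f(\delta_x)$. The class contains $N$, $1_{\{\eta\ne0\}}$ and each $\eta\mapsto\eta(u)$. By Hypothesis A it is preserved by every $P_w$. So, for $\eta\ne0$ and $w$ of length $n$,
\begin{equation}\label{lin}
E_w^\eta[\eta_n(u)]\le\sum_x\eta(x)\tau_w(u-x),\qquad \mu(w)\le P_wN(\eta)\le\mu(w)N(\eta).
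\end{equation}
Starting from $\delta$ we always have $N(\eta_n)\le g(n):=K(2Rn+1)^d$. With the Markov property this gives
\begin{gather}
\mu(ww')\le\mu(w)\mu(w'),\qquad \mu(w)\le g(n),\label{sub}\\
q_n\le M_n\le g(n)q_n,\qquad q_{n+k}\ge q_nq_k.\label{qM}
\end{gather}
By (\ref{sub}) and independence we may define, for $s>0$,
\begin{equation}\label{Lam}
\Lambda(s)=\lim_{n\to\infty}\frac1n\log\EE[\mu_n^s]=\inf_{n\ge1}\frac1n\log\EE[\mu_n^s].
\end{equation}
Then $r=e^{\Lambda(1)}$, and (\ref{qM}) and (\ref{Lam}) yield
\begin{equation}\label{qrM}
q_n\le r^n\le M_n.
\end{equation}

\begin{lemma}\label{Lbasic}
The function $\Lambda$ is finite, convex and nonincreasing, and $\Lambda(0+)=0$. If $\chi<0$ then $\Lambda(s)<0$ for all $s>0$. Conversely, $\Lambda(1)<0$ implies $\chi<0$.
\end{lemma}

\begin{proof}
Convexity follows from H\"older's inequality. Since $\mu_n^s\le g(n)^{s-t}\mu_n^t$ for $0\le t<s$, the function is nonincreasing and nonpositive. Put $p(e)=1-P_e(\delta,\{0\})$. By monotonicity $\mu_n\ge p(\e_1)\cdots p(\e_n)$. So $\Lambda(s)\ge\log\EE[p(\e_1)^s]$, which is finite and tends to $0$ with $s$ by Hypothesis B.

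Suppose $\EE[\log\mu_L]<0$. The variable $\mu_L$ is bounded and $(\mu_L^s-1)/s\downarrow\log\mu_L$ as $s\downarrow0$. Hence $\EE[\mu_L^s]<1$ for small $s$, so $\Lambda(s)<0$ for small $s$ and therefore for all $s$. Finally, $\chi\le\Lambda(1)$ by Jensen's inequality.
\end{proof}

\subsection{Two inequalities}

The first inequality bounds the damage done by inserting a word anywhere into the environment. It is essential that the bound does not depend on the lengths of the surrounding words.

\begin{lemma}\label{Lins}
For every word $w$ of length $L$ and all words $w',w''$, possibly empty,
\[
\mu(w'ww'')\ge\frac{\mu(w)}{2g(L)^2}\,\mu(w'w'').
\]
\end{lemma}

\begin{proof}
We may assume $\mu(w)>0$. The function $f=P_{w''}N$ is translation invariant and lies in $\mathcal{C}$. It suffices to show that $P_wf\ge\mu(w)f/(2g(L)^2)$, and then to apply $P_{w'}$ and evaluate at $\delta$.

There is $z$ with $|z|\le RL$ and $p:=P_w^\delta(\eta_L(z)\ge1)\ge\mu(w)/g(L)$. Any $\eta\in\X$ is a sum of $g(L)$ indicators of sets, each contained in one coset of $(2RL+1)\ZZ^d$. One of these sets $A$ satisfies $f(1_A)\ge f(\eta)/g(L)$.

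Run the process from $1_A$. For $x\in A$, the only point of $A$ within distance $RL$ of $x+z$ is $x$. By (\ref{ind}), the events $\{\eta_L(x+z)\ge1\}$, $x\in A$, are independent with probability $p$. Therefore
\[
P_wf(\eta)\ge P_wf(1_A)\ge E[f(1_{A_p})],
\]
where $A_p$ keeps each point of $A$ independently with probability $p$. We finish with a standard device for subadditive functions. Colour the points of $A$ independently and uniformly with $m=\lceil1/p\rceil\le2/p$ colours. Each colour class has the law of $A_{1/m}$, so
\[
f(1_A)\le mE[f(1_{A_{1/m}})]\le\frac2pE[f(1_{A_p})].
\]
Thus $P_wf(\eta)\ge pf(\eta)/(2g(L))$, as required.
\end{proof}

For $\varepsilon\in(0,1]$ put
\[
V(\eta)=\sum_{x,y}\eta(x)\eta(y)e^{\varepsilon|x-y|},\qquad
\mu^{(\varepsilon)}(w)=\sum_z\tau_w(z)e^{\varepsilon|z|}.
\]
On nonzero configurations,
\begin{equation}\label{Vlow}
V\ge N^2,\qquad V\ge e^{\varepsilon\diam}.
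\end{equation}

\begin{lemma}\label{Ldrift}
For every $L$ there is $C_L$ such that $P_wV\le\mu^{(\varepsilon)}(w)^2V+C_LN$ for all words $w$ of length $L$.
\end{lemma}

\begin{proof}
The pairs of sites at distance at most $2RL$ contribute at most $g(2L)e^{2RL}N(\eta_L)$ to $V(\eta_L)$, and $P_wN\le g(L)N$. By (\ref{ind}) and (\ref{lin}), the expected contribution of the other pairs is at most
\[
\sum_{x,y}\eta(x)\eta(y)\sum_{u,v}\tau_w(u-x)\tau_w(v-y)e^{\varepsilon|u-v|}.
\]
Now use $|u-v|\le|u-x|+|x-y|+|y-v|$.
\end{proof}

\subsection{Harris' theorem}

We use the following special case of Harris' theorem, see \cite{HM}.

\begin{lemma}\label{LHarris}
Let $T$ be a Markov kernel on a countable set, with a state $o$ such that $T(\eta,o)>0$ for all $\eta$. Let $W\ge1$ have finite sublevel sets and satisfy $TW\le\frac12W+C$. Then $T$ has a unique invariant probability $\tilde\nu$, and $\tilde\nu(W)<\infty$. Moreover, there are $C'$ and $\theta<1$ such that $|T^nf-\tilde\nu(f)|\le C'\theta^nW$ for all $n$ and all $|f|\le W$.
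\end{lemma}

\section{Proofs}

\subsection{Strict monotonicity of $\Lambda$}

This is the central step.

\begin{lemma}\label{Lkey}
If $\chi<0$, then $\Lambda$ is strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{Lbasic} there are $I>0$ and $s_0>0$ such that $\Lambda=-I$ on $[s_0,\infty)$ and $\Lambda>-I$ on $(0,s_0)$. Choose
\[
0<t<s_0<s\quad\text{with}\quad\kappa:=s-t\le\frac1{4d},
\]
and put $\Delta=\Lambda(t)+I>0$. We shall prove that $\Lambda(s)>-I$, a contradiction.

\emph{Step 1: choice of the bad blocks.} For integers $L\ge1$ and $D$, let $B_D$ be the set of words $w$ of length $L$ with $e^{-D}<\mu(w)\le e^{1-D}$. We use the same symbol for the event $\{(\e_1,\ldots,\e_L)\in B_D\}$.

By (\ref{Lam}), $\EE[\mu_L^t]\ge e^{(\Delta-I)L}$. The event $\{\mu_L^t\le e^{-(I+1)L}\}$ contributes at most half of this. Since $\mu_L\le g(L)$, its complement is covered by at most $C_1L$ events $B_D$, all with $D\le C_1L$, where $C_1$ does not depend on $L$. So for some $D=D(L)\le C_1L$,
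\begin{equation}\label{level}
\EE[\mu_L^s;B_D]\ge e^{-\kappa D}\,\EE[\mu_L^t;B_D]\ge\frac{e^{(\Delta-I)L-\kappa D}}{2C_1L}.
\end{equation}
The left side is at most $\EE[\mu_L^s]=e^{-IL+o(L)}$. Hence $D\ge\Delta L/(2\kappa)$ for large $L$.

Put $v=e^{-D/(2d)}$. Then $g(L/v)\le g(L)e^{D/2}$ and $e^{-\kappa D}/v\ge e^{D/(4d)}$. As $g$ is a polynomial, (\ref{level}) and the lower bound on $D$ allow us to fix $L$ so large that
\begin{gather}
(2g(L)^2)^{-s}\,\EE[\mu_L^s;B_D]\ge e^{-IL-\kappa D},\label{c1}\\
e^{1-D}g(L/v)\le e^{-1},\qquad e^{-\kappa D}/v\ge8.\label{c2}
\end{gather}
Cut the environment into consecutive blocks of length $L$, and call a block \emph{bad} if it lies in $B_D$.

\emph{Step 2: the dominant environments have few bad blocks.} Let $J_n$ be the number of bad blocks among the first $n$. They separate $J_n+1$ stretches, possibly empty, of total length at most $nL$. By (\ref{sub}) and the concavity of $\log g$,
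\[
\mu_{nL}\le e^{(1-D)J_n}\,g\Big(\frac{nL}{J_n+1}\Big)^{J_n+1}.
\]
If $J_n\ge vn$, then (\ref{c2}) gives $\mu_{nL}\le g(L/v)e^{-vn}$. Since $\EE[\mu_{nL}^{s_0}]=e^{-InL+o(n)}$ and $s>s_0$,
\[
\EE[\mu_{nL}^s;J_n\ge vn]\le\big(g(L/v)e^{-vn}\big)^{s-s_0}\,\EE[\mu_{nL}^{s_0}]=o(e^{-InL}).
\]
But $\EE[\mu_{nL}^s]\ge e^{-InL}$ by (\ref{Lam}). So, with $j=\lfloor vn\rfloor$ and $n$ large,
\begin{equation}\label{few}
\EE[\mu_{nL}^s;J_n\le j]\ge\tfrac12e^{-InL}.
\end{equation}

\emph{Step 3: insertion of more bad blocks.} Consider the first $n+j$ blocks. For $T\subset\{1,\ldots,n+j\}$ with $j$ elements, let $A_T$ be the event that the blocks indexed by $T$ are bad and at most $j$ of the others are bad. Remove the blocks indexed by $T$ one at a time, using Lemma \ref{Lins} each time. The blocks are iid, so (\ref{c1}) and (\ref{few}) give
\[
\EE[\mu_{(n+j)L}^s;A_T]\ge e^{-(IL+\kappa D)j}\cdot\tfrac12e^{-InL}.
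\]
On $A_T$ there are at most $2j$ bad blocks, and $T$ is a subset of their indices. So an environment belongs to at most $4^j$ of the events $A_T$. The number of sets $T$ is $\binom{n+j}{j}\ge(n/j)^j\ge v^{-j}$. Summing over $T$ and using (\ref{c2}), we obtain
\[
\EE[\mu_{(n+j)L}^s]\ge\frac12\Big(\frac{e^{-\kappa D}}{4v}\Big)^je^{-I(n+j)L}\ge2^{j-1}e^{-I(n+j)L}.
\]
Letting $n\to\infty$ gives $\Lambda(s)\ge-I+\dfrac{v\log2}{(1+v)L}>-I$.
\end{proof}

\subsection{Change of measure}

Let $Q=\EE[P_{\e_1}]$, viewed as a sub-Markov kernel on $\Xb$. Functions on $\Xb$ are identified with translation invariant functions on $\X$ that vanish at $0$. Thus $Q^n1(\eta)=\PP_\eta(\eta_n\ne0)$.

\begin{lemma}\label{Lspec}
Let $\chi<0$. There are $\varepsilon>0$, $\theta<1$, a function $0<h\le N$ with $Qh=rh$, and a probability $\nu$ with $\nu Q=r\nu$ and $\nu(V)<\infty$, such that
\begin{equation}\label{spec}
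|r^{-n}Q^nf-\nu(f)h|\le C\theta^nV\qquad\text{for all $n\ge0$ and $|f|\le V$}.
\end{equation}
Moreover, $\nu$ is the only probability satisfying $\nu Q=r\nu$.
\end{lemma}

\begin{proof}
We first obtain an eigenfunction as a limit of resolvents, a standard construction (compare the eigenmeasures in \cite{SS}). For $0<z<1/r$ put
\[
G(z)=\sum_{n\ge0}z^nM_n,\qquad\psi_z=\frac1{G(z)}\sum_{n\ge0}z^nQ^nN.
\]
Then $1\le\psi_z\le N$ by (\ref{lin}), and $zQ\psi_z=\psi_z-N/G(z)$. By (\ref{qrM}), $G(z)\to\infty$ as $z\uparrow1/r$. Let $\psi$ be a pointwise subsequential limit of $\psi_z$. Since $QN<\infty$, dominated convergence gives
\[
Q\psi=r\psi,\qquad1\le\psi\le N.
\]
So $\tilde Q(\eta,\zeta)=Q(\eta,\zeta)\psi(\zeta)/(r\psi(\eta))$ is a Markov kernel. By Hypothesis B, $\tilde Q^n(\eta,o)>0$ for all $\eta$ and $n\ge1$.

Lemma \ref{Lkey} gives $\Lambda(2)<\Lambda(1)$, so there is $L$ with $\EE[\mu_L^2]\le r^L/8$. By bounded convergence we can then fix $\varepsilon$ with $\EE[\mu^{(\varepsilon)}(\e_1,\ldots,\e_L)^2]\le r^L/4$. Lemma \ref{Ldrift} and $N\le V^{1/2}$ yield
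\[
Q^LV\le\tfrac14r^LV+C_LV^{1/2}\le\tfrac12r^LV+C.
\]
Put $W=V/\psi$. Then $\tilde Q^LW\le\frac12W+C$. By (\ref{Vlow}), $W\ge V^{1/2}\ge e^{\varepsilon\diam/2}$, so $W$ has finite sublevel sets in $\Xb$. Hence Lemma \ref{LHarris} applies to $\tilde Q^L$.

By uniqueness, the invariant law $\tilde\nu$ of $\tilde Q^L$ is also the unique invariant law of $\tilde Q$. Lemma \ref{Ldrift} for words of length one gives $\tilde QW\le CW$. So, after changing $\theta$ and $C$, we have $|\tilde Q^nf-\tilde\nu(f)|\le C\theta^nW$ for all $n$ and $|f|\le W$. Since $r^{-n}Q^nf=\psi\,\tilde Q^n(f/\psi)$, the first assertion holds with
\[
h=\tilde\nu(1/\psi)\,\psi,\qquad\nu(f)=\frac{\tilde\nu(f/\psi)}{\tilde\nu(1/\psi)}.
\]

Let $\nu'$ be a probability with $\nu'Q=r\nu'$. Fatou's lemma gives $\nu'(h)\le\liminf r^{-n}\nu'Q^n1=1$. So $\psi\nu'$ is a finite invariant measure of $\tilde Q$. It is a multiple of $\tilde\nu$, and therefore $\nu'=\nu$.
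\end{proof}

Taking $f=N$ in (\ref{spec}), we see that for $\chi<0$
\begin{equation}\label{Mup}
M_n\le Cr^n.
\end{equation}

\subsection{A bound uniform in the initial state}

As in \cite{AGR}, other quasi-stationary distributions will be excluded by looking at the diameter. The following estimate does this in any environment.

\begin{lemma}\label{Ldiam}
For every $\eta\in\X$ and $n\ge1$,
\[
\PP_\eta(2Rn<\diam\eta_n\le4Rn)\le K(12Rn+1)^{2d}M_n.
\]
\end{lemma}

\begin{proof}
Fix a word $w$ of length $n$ and put $l=2Rn$. Let $F_u$ be the event that at time $n$ the site $u$ is occupied and all sites at distance greater than $3l$ from $u$ are empty. If $l<\diam\eta_n\le2l$, there are $u,v$ with $l<|u-v|\le2l$ such that $F_u$ occurs and $\eta_n(v)\ge1$.

For such $u$ and $v$, these two events are independent under $P_w^\eta$ by (\ref{ind}). The second has probability at most $K\mu(w)$ by (\ref{lin}). Hence
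\[
P_w^\eta(l<\diam\eta_n\le2l)\le(4l+1)^dK\mu(w)\,E_w^\eta\Big[\sum_u1_{F_u}\Big].
\]
Any two sites $u$ for which $F_u$ occurs are within distance $3l$, so $\sum_u1_{F_u}\le(6l+1)^d$. It remains to average over $w$.
\end{proof}

\subsection{Large capacity}

In this subsection the assumptions of Theorem \ref{T4} are in force. Since $\varphi(\rho)<1$, we have $\EE[X]<0$, and Example 1 applies. Let $O_n=\max_{0\le i\le k\le n}(S_k-S_i)$ if $\rho=1$, and $O_n=\max_{0\le i\le k\le n}|S_k-S_i|$ if $\rho<1$. Put
\[
p_n(H)=\mathbf{P}(O_n\le H).
\]
Let $c_\rho=1$ if $\rho=1$, and $c_\rho=\min(\rho,1-\rho)$ otherwise.

\begin{lemma}\label{Lsand}
Fix $\alpha\in(0,1)$, and put $\ell=\log K$ and $j=\lceil\ell^4\rceil$. For large $K$ and all integers $1\le m\le\ell^3$,
\[
\frac{\log p_j((1-\alpha)\ell)-3\ell}{j}\le\log\frac{r_K}{\varphi(\rho)}\le\frac{\log\big(p_m((1+2\alpha)\ell)+K^{-c_\rho\alpha}\big)}{m}+\frac{2\ell}{j}.
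\]
\end{lemma}

\begin{proof}
\emph{Lower bound.} Couple the ceiling model with the BPRE so that $N(\eta_k)=Z_k$ until $Z$ first exceeds $K$. Then
\[
\mu_j\ge e^{S_j}-\frac1K\sum_{k=1}^j\EE[Z_kZ_j\,|\,\mathcal{E}].
\]
The usual recursion for the second factorial moment gives
\[
\EE[Z_kZ_j\,|\,\mathcal{E}]=e^{S_j-S_k}\,\EE[Z_k^2\,|\,\mathcal{E}]\le e^{S_j}\Big(1+C_0\sum_{i=0}^{k-1}e^{S_k-S_i}\Big).
\]
So for large $K$ we have $\mu_j\ge e^{S_j}/2$ on $\{O_j\le(1-\alpha)\ell\}$. On this event $e^{(1-\rho)S_j}\ge1/K$. Changing the measure, we get
\[
M_j\ge\frac{\varphi(\rho)^j}{2K}\,p_j((1-\alpha)\ell).
\]
By (\ref{qM}) and (\ref{qrM}), $r_K^j\ge M_j/g(j)$. Since $2g(j)\le K^2$ for large $K$, the lower bound follows.

\emph{Upper bound.} Put $n=jm$ and $H=(1+\alpha)\ell$, so that $g(n)\le e^H$ for large $K$. Reflect the walk in $[0,H]$ by setting $Y_0=0$ and $Y_k=\min(H,(Y_{k-1}+X_k)^+)$. Then $Y_k=S_k-A_k^++A_k^-$, where
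\[
A_k^+=\sum_{i\le k}(Y_{i-1}+X_i-H)^+,\qquad A_k^-=\sum_{i\le k}(Y_{i-1}+X_i)^-.
\]
Call $k$ a cut time if $k=0$ or $Y_{k-1}+X_k<0$. Let $i$ be the last cut time before $k\le n$. Using (\ref{sub}) and $\mu(\e_k)\le e^{X_k}$, induction on $k$ shows that
\[
\mu(\e_{i+1},\ldots,\e_k)\le\exp\big(\min(H,Y_{k-1}+X_k)\big).
\]
Multiplying over the pieces between cut times gives $\mu_n\le e^{Y_n-A_n^-}$. Therefore
\[
r_K^n\le M_n=\varphi(\rho)^n\,\mathbf{E}[\mu_ne^{-\rho S_n}]\le\varphi(\rho)^ne^H\,\mathbf{E}\big[e^{-\rho A_n^+-(1-\rho)A_n^-}\big].
\]
If $S$ rises by $H+x$ over a time interval, then $A^+$ grows by at least $x$ over it. If $S$ falls by $H+x$, the same is true of $A^-$. Split time into $j$ blocks of length $m$. By independence, the last expectation is at most
\[
\big(\mathbf{E}[e^{-c_\rho(O_m-H)^+}]\big)^j\le\big(p_m((1+2\alpha)\ell)+K^{-c_\rho\alpha}\big)^j.
\]
Taking logarithms and dividing by $n$ completes the proof.
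\end{proof}

\begin{lemma}\label{Lwalk}
Let $H\to\infty$, with $n/H^2\to\infty$ in cases (a) and (b), and $n/H\to\infty$ in case (c). Then $\log p_n(H)\sim-n\Gamma(H)$.
\end{lemma}

\begin{proof}
Cases (a) and (b) are classical small deviation estimates (compare \cite{Mog}), and we recall the argument. The probability that a standard Brownian motion $B$ stays up to time $T$ in an interval of length $y$ is $\exp(-\pi^2T/(2y^2)+o(T))$. This remains true, uniformly, if it starts in the middle half of the interval and is required to end there.

Let $m=\lfloor AH^2\rfloor$. Clearly $p_n(H)\le p_m(H)^{\lfloor n/m\rfloor}$. In case (a), Donsker's theorem and L\'evy's identity bound $\limsup p_m(H)$ by the probability that $|B|\le1$ on $[0,\sigma^2A]$. In case (b) the bound is the probability that $B$ has range at most $1$ on $[0,\sigma^2A]$. For any $\alpha>0$, this event confines $B$ to one of finitely many intervals of length $1+\alpha$. Letting $A\to\infty$ and $\alpha\to0$ gives the upper bounds.

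For the lower bound in (b), require $|S_k|\le H/2$ for all $k$, and $|S_k|\le H/4$ at multiples of $m$. In (a), require the Markov chain $S_k-\min_{i\le k}S_i$ to be at most $H$ for all $k$, and at most $H/2$ at multiples of $m$. Apply the Markov property at these times and Donsker's theorem, uniformly in the starting point, and let $A\to\infty$.

In case (c) we get the upper bound by truncation, as in the Fuk--Nagaev inequalities. The left tail of $X$ under $\mathbf{P}$ is exponentially small, so $\mathbf{E}[|X|^{b'}]<\infty$ for $0<b'<\beta$. Fix $2<b<b'<\beta$ and let $t=(b-1)H^{-1}\log H$. By log-convexity, $x^{2-b'}e^{tx}\le\max(e^t,H^{1+b-b'})$ on $[1,H]$. Hence
\[
\mathbf{E}[e^{tX};X\le H]\le1-at+\tfrac12t^2\,\mathbf{E}[X^2e^{tX^+};X\le H]=1-at+o(t).
\]
On $\{O_n\le H\}$ all steps are at most $H$ and $S_n\ge-H$. So $p_n(H)\le\exp(tH-(a-o(1))tn)$. Let $b\uparrow\beta$.

For the lower bound, fix $\alpha\in(0,1/10)$, and put $u=\alpha H$ and $m=\lfloor(H-4u)/a\rfloor$. For $|y|\le u$ and $1\le i\le u/a$, consider the event
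\[
|X_i-am+y|\le\frac u2,\qquad\max_{k\le m}\Big|ak+\sum_{l\le k,\,l\ne i}X_l\Big|\le\frac u2.
\]
On it, $y+S_k\in[-3u,am+u]$ for $k\le m$, and $|y+S_m|\le u$. The interval has length at most $H$. For large $H$ these events are disjoint in $i$, because $X_i$ is the only one of the $m$ steps that exceeds $u+a$.

The two conditions are independent. Uniformly in $y$ and $i$, the first has probability $H^{-\beta+o(1)}$ by regular variation, and the second has probability tending to one by the law of large numbers. Summing over $i$ and iterating gives $p_n(H)\ge(H^{1-\beta+o(1)})^{\lceil n/m\rceil}$. Let $\alpha\to0$.
\end{proof}

\section{Proofs of the theorems and the corollary}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{Lbasic} gives $0<r<1$. Take $f=1$ in (\ref{spec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (i). By (\ref{spec}),
\[
\frac{Q^nf(\eta)}{Q^n1(\eta)}=\nu(f)+O(\theta^n)
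\]
uniformly in $|f|\le V$. By (\ref{Vlow}), $e^{\varepsilon\diam}$ and every power of $N\le K(\diam+1)^d$ are bounded by multiples of $V$. This proves (ii) and the claims on convergence and moments.

Assume (ii), and let $\nu_n\to\nu'$ be the laws in question. As $\Xb$ is countable, they converge in total variation. Passing to the limit in $\nu_{n+1}=\nu_nQ/\nu_nQ1$ proves (iii).

Assume (iii), so that $\nu'Q=\lambda\nu'$ for a probability $\nu'$, with $\lambda=\nu'Q1$. Two distant copies of a configuration $\eta$ can produce $o$ in one step only if one of them dies out. So Hypothesis B implies $Q1(\eta)<1$ for every $\eta$, and $\lambda<1$. By monotonicity, $q_n\le\nu'Q^n1=\lambda^n$. Now (\ref{qM}) gives $r\le\lambda<1$, and (i) follows from Lemma \ref{Lbasic}.

It remains to prove that $\nu'=\nu$. By Lemma \ref{Lspec} it is enough to exclude $\lambda>r$. In that case $\nu'=\lambda^{-n}\nu'Q^n$, Lemma \ref{Ldiam} and (\ref{Mup}) give
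\[
\nu'(2Rn<\diam\le4Rn)\le Cn^{2d}(r/\lambda)^n,\qquad n\ge1.
\]
So the diameter has an exponential tail under $\nu'$, and $\nu'(N)<\infty$. But then (\ref{lin}) gives $\lambda^n=\nu'Q^n1\le\nu'(N)M_n\le Cr^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The martingale property is the identity $Qh=rh$. By Theorem \ref{T1}, $Q^n1(\eta)\ge cr^n$ for all $n$.

(i) On $\mathcal{F}_k$, the density of $\PP^{(n)}$ with respect to $\PP_\eta$ is $Q^{n-k}1(\eta_k)/Q^n1(\eta)$. By (\ref{spec}) it differs from that of $\PP^*_\eta$ by at most $C\theta^{n-k}r^{-k}V(\eta_k)$. Also by (\ref{spec}), $Q^kV(\eta)\le Cr^k$.

(ii) By (\ref{lin}), $\PP_\eta(\eta_n\ne0\,|\,\mathcal{E})\le N(\eta)\mu_n$. By (\ref{sub}) and (\ref{Mup}),
\[
\EE[\mu_n;\e_k\in B]\le M_{k-1}\,g(1)\,\PP(\e_1\in B)\,M_{n-k}\le Cr^n\,\PP(\e_1\in B).
\]

(iii) By the Markov property, (\ref{lin}) and $N\le V^{1/2}$,
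\[
\EE_\eta[V^{1/2}(\eta_k);\eta_n\ne0]\le M_{n-k}\,Q^kV(\eta)\le Cr^n.
\]
Apply (\ref{Vlow}) and Markov's inequality.

(iv) Take $0<2c<\Lambda(1)-\Lambda(2)$. Then
\[
\PP_\eta(\mu_n>e^{-cn},\,\eta_n\ne0)\le N(\eta)\,e^{cn}\,\EE[\mu_n^2]\le Cr^ne^{-cn}.
\]
Dividing by $Q^n1(\eta)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CP}]
We identify configurations with sets and use the graphical construction. Let $\xi_n^A$ be the process started from $A$, so that $\xi_n^A=\bigcup_{x\in A}\xi_n^x$. Hypothesis A, Hypothesis B with $o=\langle\delta\rangle$, and $Q1<1$ are immediate. Lemma \ref{Ldiam} served only to prove $\nu'(N)<\infty$, which we now assume. The finite range was otherwise used only in the bounds involving $g$, in Lemmas \ref{Lins} and \ref{Ldrift}, and to bound $\mu^{(\varepsilon)}$. We replace these in turn.

Comparison with a branching random walk without deaths gives, for $w$ of length $n$,
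\[
\sum_z\tau_w(z)e^{|z|}\le e^{c_0n},\qquad c_0=2d\,e\,b^*.
\]
This bounds $\mu^{(\varepsilon)}(w)$. It also shows that (\ref{sub}) holds with $g(n)=2(2Rn+1)^d$, for any integer $R\ge\max(c_0,1)$. Further, $\sum_{|z|>n^2}\tau_w(z)\le e^{c_0n-n^2}$. Hence $M_n\le g(n^2)q_n+e^{c_0n-n^2}$, which replaces the upper bound of (\ref{qM}) in the proof of Theorem \ref{T2}.

Let $w$ have length $L$. For all sets $A,F$ and all $z$,
\[
P_w^A\big(\xi_L\cap(F+z)\ne\emptyset\big)\ge\tau_w(z)\,1_{\{A\cap F\ne\emptyset\}}.
\]
Take for $F$ the random set of initial sites connected to the final site $y$ in an independent construction for $w''$. Averaging over $F$, summing over $y$ and using translation invariance, we get $P_wP_{w''}N\ge\tau_w(z)P_{w''}N$. If $\mu(w)\ge2e^{c_0L-L^2}$, then $\max_z\tau_w(z)\ge\mu(w)/g(L^2)$. For such $w$, Lemma \ref{Lins} therefore holds with $g(L^2)$ in place of $2g(L)^2$. The bad blocks of Lemma \ref{Lkey} have $\mu(w)>e^{-C_1L}$, so they qualify for large $L$, and any polynomial factor is admissible in (\ref{c1}).

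Finally, suppose $u,v\in\xi_L^A$. Either $u,v\in\xi_L^x$ for one $x\in A$, or $u\in\xi_L^x$ and $v\in\xi_L^y\setminus\xi_L^x$ for distinct $x,y\in A$. In the second case a path from $y$ to $v$ avoids the space-time cluster of $x$. Conditioning on that cluster bounds the probability of this case, for given $x$ and $y$, by $\tau_w(u-x)\tau_w(v-y)$. Thus
\[
P_wV\le\mu^{(\varepsilon)}(w)^2V+P_wV(\delta)\,N.
\]
The comparison with the branching random walk gives $P_wV(\delta)\le C_L$. This is Lemma \ref{Ldrift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
In Lemma \ref{Lsand}, take $m=\lceil\ell^{5/2}\rceil$ in cases (a) and (b), and $m=\lceil\ell^{3/2}\rceil$ in case (c). By Lemma \ref{Lwalk}, $p_m((1+2\alpha)\ell)=e^{-o(\ell)}$, so the term $K^{-c_\rho\alpha}$ is negligible. Also $\ell/j=o(\Gamma(\ell))$. The two lemmas give
\[
(1+o(1))\,\Gamma((1+2\alpha)\ell)\le\log\frac{\varphi(\rho)}{r_K}\le(1+o(1))\,\Gamma((1-\alpha)\ell).
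\]
Since $\Gamma$ varies regularly, the theorem follows on letting $\alpha\to0$.
\end{proof}

\end{document}
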